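\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[plainpages=false]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{question}[thm]{Question}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{Def}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\def\R{\mathbb R}
\def\C{\mathbb C}
\def\ddb{i\partial\bar\partial}
\def\Ric{\mathrm{Ric}}
\def\Hom{\mathrm{Hom}}
\def\Ent{\mathrm{Ent}}
\def\tr{\mathrm{tr}}
\def\cL{\mathcal L}
\def\cM{\mathcal M}
\def\cD{\mathcal D}
\def\cE{\mathcal E}
\def\cJ{\mathcal J}
\def\cW{\mathcal W}
\def\sfh{\mathsf h}
\def\sff{\mathsf f}

\title[Extremal Metrics Do Not Descend to Factors]{Extremal K\"ahler and Sasaki Metrics\\ Do Not Descend to Factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the existence of an extremal metric does not pass from a product to its factors. We construct a projective manifold which has no extremal metric in any K\"ahler class, but whose product with any curve of genus at least two has a K\"ahler metric of constant scalar curvature. From it we obtain a Sasaki manifold of constant scalar curvature over a product $N_1\times N_2$ such that no regular Sasaki manifold over $N_1$ or $N_2$ is extremal. We also identify a condition that does descend: if $N$ has $b_1=2$ and no holomorphic vector fields, its product with a curve of genus at least two is extremal if and only if $N$ has a metric of constant scalar curvature twisted by a holomorphic $1$-form.
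\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A canonical metric on a product is expected to come from canonical metrics on the factors. For K\"ahler-Einstein metrics this is a theorem of Yau \cite{Yau93}. For the extremal metrics of Calabi, and in particular for those of constant scalar curvature (CSC), it was proved for product polarizations by Apostolov and Huang \cite{ApHu15}, under a hypothesis on the Futaki invariants or the automorphism groups, and for toric manifolds by Huang \cite{Hua13}. In Sasakian geometry the role of the product is played by the join. Boyer, Huang, Legendre and T{\o}nnesen-Friedman asked whether the factors of an extremal join are extremal, and proved that they are in the toric case \cite[Question 1.7 and Theorem 1.8]{BHLT18}.

All of these results concern \emph{split} K\"ahler classes, that is, sums of classes pulled back from the factors. When both factors have holomorphic $1$-forms most K\"ahler classes are not split, and there can be Sasaki manifolds over the product which are not joins. A metric in such a class is not a Riemannian product. However, as Apostolov and Huang point out, the substance of the splitting problem is the existence of extremal metrics on the factors, and this makes sense for every class. We show here that it fails, and we describe what takes its place.

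\subsection{Does an Extremal Product Have Extremal Factors?}
We put the question in its weakest form, leaving all the K\"ahler classes free.

\begin{question}\label{mainq}
If a product of compact K\"ahler manifolds admits an extremal metric, does each factor admit an extremal metric in some K\"ahler class?
\end{question}

Our main result is a negative answer.

\begin{thm}\label{mainthm}
There is a projective manifold $X$ of complex dimension $61$, without holomorphic vector fields, with the following properties.
\begin{enumerate}
\item The K-energy is unbounded below in every K\"ahler class on $X$, and $X$ admits no extremal K\"ahler metric.
\item Let $Y$ be any compact CSC K\"ahler manifold without holomorphic vector fields. If $b_1(Y)>0$, then $X\times Y$ admits CSC K\"ahler metrics; in fact, every K\"ahler class on $X$ is the restriction of a CSC class on $X\times Y$. If $b_1(Y)=0$, then $X\times Y$ admits no extremal K\"ahler metric.
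\end{enumerate}
In particular, $X\times C$ admits a CSC K\"ahler metric for every curve $C$ of genus at least two.
\end{thm}

The manifold $X$ is a bundle of odd symplectic Grassmannians over a curve $\Sigma$ of genus two. Like the ruled surfaces without extremal metrics of Burns and de Bartolomeis \cite{BuDB88}, it comes from a non-split extension of vector bundles. We have not tried to minimize its dimension.

\subsection{What Happens for Sasaki Manifolds over a Product?}
Regular Sasaki manifolds see only the integral K\"ahler classes, and here we can make both factors fail at once.

\begin{thm}\label{sasthm}
There are projective manifolds $N_1,N_2$ and a compact regular Sasaki manifold of constant scalar curvature with quotient $N_1\times N_2$, such that
\begin{enumerate}
\item no regular Sasaki manifold with quotient $N_1$ or $N_2$ is extremal;
\item no join of regular Sasaki manifolds with quotients $N_1$ and $N_2$ has an extremal metric in its transverse K\"ahler class.
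\end{enumerate}
\end{thm}

The $N_i$ have no holomorphic vector fields, so all the Sasaki cones involved are rays, and nothing can be gained by moving the Reeb field. The theorem does not conflict with the question of \cite{BHLT18}, which is about joins. It shows that the join hypothesis there cannot be weakened to a holomorphic splitting of the quotient, even if one allows arbitrary polarizations on the factors.

\subsection{What Does a Factor Inherit?}
The mechanism behind both theorems is that the mixed part of a K\"ahler class transfers negative curvature from one factor to the other. The first factor then satisfies a \emph{twisted} CSC equation
$$S(\omega)-\Lambda_\omega\chi=\text{constant},$$
where $\chi\geq 0$ is built from holomorphic $1$-forms. We prove a general existence result of this kind in Theorem \ref{gluing}, and a converse for products with a curve in Proposition \ref{converse}. For the smallest value of $b_1$ that allows non-split classes, they combine to give an exact criterion.

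\begin{thm}\label{iffthm}
Let $N$ be a compact K\"ahler manifold without holomorphic vector fields and with $b_1(N)=2$, and let $C$ be a curve of genus at least two. Then $N\times C$ admits an extremal K\"ahler metric if and only if $N$ admits a CSC metric twisted by $i\alpha\wedge\bar\alpha$ for some holomorphic $1$-form $\alpha$, possibly zero.
\end{thm}

That twisted equations govern CSC metrics on fibrations with small fibres was discovered by Fine \cite{Fin04,Fin07}; see also \cite{DeSe20}. In his examples the twist comes from the varying complex structure of the fibres. In ours the fibration is holomorphically trivial and the twist comes from the K\"ahler class alone. Theorem \ref{gluing} is the analogue of Fine's theorem for arbitrary real classes on a product, and we give a short direct proof.

\section{Background}

All manifolds are compact and connected. We identify a real $(1,1)$-form $i\sum a_{j\bar k}dz^j\wedge d\bar z^k$ with the Hermitian form $(a_{j\bar k})$. For a K\"ahler form $\omega$ we write $\Lambda_\omega$ for the trace, $\Delta=\Lambda_\omega\ddb$, and $S(\omega)=\Lambda_\omega\Ric(\omega)$. The curvature form of a Hermitian line bundle is normalized to represent $2\pi c_1$. Pull-backs under projections are omitted from the notation.

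\subsection{Extremal Metrics and Sasaki Manifolds}
A K\"ahler metric is \emph{extremal} if $\nabla^{1,0}S$ is holomorphic. On a manifold without holomorphic vector fields this means that $S$ is constant, and the classes containing such a metric form an open set \cite{LeSi94}.

A regular Sasaki manifold is, up to scale, the unit circle bundle of a negative line bundle over a projective manifold, its \emph{quotient}. Every K\"ahler form in a multiple of a rational class arises in this way. The Sasaki metric is extremal, or CSC, exactly when the K\"ahler metric on the quotient is \cite{BGS08}. The joins of two regular Sasaki manifolds over $(N_1,\omega_1)$ and $(N_2,\omega_2)$ are the circle bundles given by the split classes $[l_1\omega_1+l_2\omega_2]$ on $N_1\times N_2$; see \cite[Section 2]{BHLT18}.

By the K\"unneth formula, every real $(1,1)$-class on a product $N\times Y$ of K\"ahler manifolds is the sum of a split class and the class of a \emph{mixed form}
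\begin{equation}\label{mixed}
\mu=\sum_j i(\alpha_j\wedge\bar\beta_j+\beta_j\wedge\bar\alpha_j),
\end{equation}
where the $\alpha_j$ and $\beta_j$ are holomorphic $1$-forms on $N$ and $Y$ respectively.

\subsection{Twisted CSC Metrics}

\begin{Def}
Let $\chi\geq0$ be a closed real $(1,1)$-form. A K\"ahler form $\omega$ is a {\bf $\chi$-twisted CSC metric} if $S(\omega)-\Lambda_\omega\chi$ is constant.
\end{Def}

The following computation is standard; cf.\ \cite{Sto09,DeSe20}.

\begin{lemma}\label{linlem}
At a $\chi$-twisted CSC metric $\omega$, the derivative of $S-\Lambda\chi$ in the direction $\ddb w$ is $-\cL_\chi w$, where $\cL_\chi$ is a non-negative self-adjoint elliptic operator of order four. Its kernel consists of the real functions $w$ for which $\nabla^{1,0}w$ is holomorphic and lies in the kernel of $\chi$.
\end{lemma}

\begin{proof}
Put $\cD=\bar\partial\nabla^{1,0}$. The variation of $S$ is
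$$-\Delta^2w-\langle\Ric,\ddb w\rangle=-\cD^*\cD w+g^{j\bar k}S_jw_{\bar k}.$$
Since $d\chi=0$, the variation of $-\Lambda\chi$ is
$$\chi^{j\bar k}w_{j\bar k}=\nabla_j(\chi^{j\bar k}w_{\bar k})-g^{j\bar k}(\Lambda\chi)_jw_{\bar k}.$$
The last terms of the two formulas cancel, so $\cL_\chi w=\cD^*\cD w-\nabla_j(\chi^{j\bar k}w_{\bar k})$. Now integrate by parts.
\end{proof}

\subsection{The K-energy}
Let $\omega$ be a K\"ahler form in dimension $n$, and put $V=\int\omega^n$ and $\omega_\phi=\omega+\ddb\phi$. For a closed real $(1,1)$-form $\theta$, define functionals $\cE$ and $\cJ_\theta$ that vanish at $0$ by
$$d\cE(\dot\phi)=\frac1V\int\dot\phi\,\omega_\phi^n,\qquad
d\cJ_\theta(\dot\phi)=\frac1V\int\dot\phi\,\bigl(n\theta\wedge\omega_\phi^{n-1}-c_\theta\,\omega_\phi^n\bigr),$$
where the constant $c_\theta$ is such that $d\cJ_\theta(1)=0$. For a volume form $\nu$ let $\Ent_\nu(\phi)=V^{-1}\int\log(\omega_\phi^n/\nu)\,\omega_\phi^n$. The \emph{twisted K-energy} is
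\begin{equation}\label{Ken}
\cM_\chi=\Ent_\nu+\cJ_{\chi-\Ric(\nu)} .
\end{equation}
It is independent of $\nu$ up to an additive constant. The \emph{K-energy} is $\cM=\cM_0$. With $\bar S$ the average scalar curvature, it satisfies
\begin{equation}\label{dK}
d\cM(\dot\phi)=-\frac1V\int\dot\phi\,\bigl(S(\omega_\phi)-\bar S\bigr)\,\omega_\phi^n .
\end{equation}
We call $\cM_\chi$ \emph{coercive} if there are $\epsilon,K>0$ with $\cM_\chi(\phi)\geq\epsilon(\sup\phi-\cE(\phi))-K$ whenever $\omega_\phi>0$.

\begin{thm}\label{coercive}
\begin{enumerate}
\item {\rm (Berman-Darvas-Lu \cite{BDL20})} If there are no holomorphic vector fields and $[\omega]$ contains a CSC metric, then $\cM$ is coercive, and so bounded below.
\item {\rm (Chen-Cheng \cite[Theorem 4.1]{ChCh21})} If $\chi\geq0$ and $\cM_\chi$ is coercive, then $[\omega]$ contains a $\chi$-twisted CSC metric.
\end{enumerate}
\end{thm}

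\begin{lemma}\label{splitlem}
Let $N$ and $Y$ have no holomorphic vector fields. If a split class $[\omega_N]+[\omega_Y]$ on $N\times Y$ contains an extremal metric, then the K-energy of $[\omega_N]$ is bounded below.
\end{lemma}

\begin{proof}
Both summands are K\"ahler classes, by restriction. The extremal metric is CSC, so the K-energy of the product is bounded below. By \eqref{dK} its restriction to potentials pulled back from $N$ is the K-energy of $[\omega_N]$.
\end{proof}

\section{CSC Metrics in Non-Split Classes}

In this section $N$ and $Y$ are K\"ahler manifolds without holomorphic vector fields, and $\omega_Y$ is a K\"ahler form on $Y$ with constant scalar curvature $S_Y$.

\subsection{The Twist Defined by a Mixed Form}
Let $\mu$ be as in \eqref{mixed}. A vector $\zeta\in T^{1,0}N$ determines the holomorphic $1$-form $\beta_\zeta=\sum_j\overline{\alpha_j(\zeta)}\beta_j$ on $Y$. We define a $(1,1)$-form $\chi_\mu$ on $N$ by
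\begin{equation}\label{chimu}
\chi_\mu(\zeta,\bar\zeta)=\frac1{\mathrm{Vol}(Y)}\int_Y|\nabla\beta_\zeta|^2 .
\end{equation}
It is semipositive, and it is closed because it is a combination of the forms $i\alpha_j\wedge\bar\alpha_l$ with constant coefficients. Clearly $\chi_{a\mu}=a^2\chi_\mu$ for $a\in\R$. A non-zero parallel $1$-form on $Y$ would give a holomorphic vector field, so $\chi_\mu\neq0$ whenever $\mu\neq0$.

\begin{thm}\label{gluing}
If $\omega_N$ is a $\chi_\mu$-twisted CSC metric on $N$, then for all large $r$ the class $r[\omega_N]+[\omega_Y]+[\mu]$ on $N\times Y$ contains a CSC K\"ahler metric.
\end{thm}

For the proof we introduce the $(1,1)$-form $\vartheta$ on $N$, depending on a point of $Y$, given by
$$\vartheta(\zeta,\bar\zeta)=\Delta_Y|\beta_\zeta|^2+\Ric_Y(\beta_\zeta,\beta_\zeta).$$
A holomorphic $1$-form satisfies the Bochner formula $\Delta_Y|\beta|^2=|\nabla\beta|^2+\Ric_Y(\beta,\beta)$. Hence
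\begin{equation}\label{meanzero}
\vartheta+\chi_\mu\ \text{ has mean zero over } Y.
\end{equation}

\subsection{Proof of Theorem \ref{gluing}}
Write $r=\delta^{-2}$ with $0<\delta\leq1$. We look for the metric in the form
\begin{equation}\label{ansatz}
\Omega=\delta^{-2}\omega_w+\omega_Y+\mu+\delta^2\,\ddb h,\qquad \omega_w=\omega_N+\ddb w .
\end{equation}
Here $w$ is a function on $N$ of mean zero, and $h$ is a function on $N\times Y$ of mean zero on every slice $\{x\}\times Y$.

Fix $k>\dim_\C(N\times Y)+1$ and let $H^k$ be the $L^2$ Sobolev space of the \emph{fixed} metric $\omega_N+\omega_Y$. It is a Banach algebra contained in $C^1$. We measure $w$ in $H^{k+4}(N)$, and $h\in H^{k+4}$ in the norm
$$\|h\|_\delta=\|(1-\delta^2\Delta_N-\Delta_Y)^2h\|_{H^k}.$$
Expansion in joint eigenfunctions of $\Delta_N$ and $\Delta_Y$ shows that
\begin{equation}\label{control}
\|(\delta\nabla_N)^a\nabla_Y^b\,h\|_{H^k}\leq K\|h\|_\delta\qquad(a+b\leq4).
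\end{equation}
Here and below, constants $K$ are independent of $\delta$.

\begin{lemma}\label{expansion}
Let $w$ range over a small fixed ball, and $h$ over a $\|\cdot\|_\delta$-ball of any fixed radius. For small $\delta$ the form $\Omega$ is positive, and the map $\Phi_\delta(w,h)=\delta^{-2}(S(\Omega)-S_Y)$ satisfies
\begin{equation}\label{expand}
\begin{split}
\Phi_\delta(w,h)={}&S(\omega_w)+\Lambda_{\omega_w}\vartheta-(\delta^2\Delta_{\omega_w}+\Delta_Y)^2h\\
&-\langle\Ric_Y,\ddb h\rangle_Y+\delta R_\delta(w,h).
\end{split}
\end{equation}
As maps to $H^k$, both $\Phi_\delta$ and $R_\delta$ are bounded together with their first two derivatives, uniformly in $\delta$.
\end{lemma}

\begin{proof}
Cover $N\times Y$ by finitely many product charts with holomorphic coordinates $(x,y)$, and put $D=(\delta\partial_x,\partial_y)$. In the coordinates $(x/\delta,y)$ the matrix of $\Omega$ is
$$G=G_0+\delta\begin{pmatrix}0&m\\ m^*&0\end{pmatrix}+\delta^2D\bar Dh,\qquad G_0=\begin{pmatrix}g_w&0\\0&g_Y\end{pmatrix},$$
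where $g_w,g_Y$ are the matrices of $\omega_w,\omega_Y$, and $m$ is the off-diagonal block of $\mu$, all taken in the coordinates $(x,y)$. By \eqref{control}, $G$ is positive for small $\delta$. We have $S(\Omega)=-\tr(G^{-1}D\bar D\log\det G)$. Taylor's formula gives
$$\log\det G=\log\det G_0+\delta^2\bigl((\delta^2\Delta_{\omega_w}+\Delta_Y)h-\tr(g_w^{-1}mg_Y^{-1}m^*)\bigr)+O(\delta^3).$$
It also gives $G^{-1}=G_0^{-1}+O(\delta)$, and shows that the lower right block of $G^{-1}$ is
$$g_Y^{-1}+\delta^2g_Y^{-1}\bigl(m^*g_w^{-1}m-\partial_y\bar\partial_yh\bigr)g_Y^{-1}+O(\delta^3).$$
Each $O(\delta^j)$ stands for $\delta^j$ times a smooth function of $\delta,x,y,g_w$ and $D\bar Dh$. Finally, $-D\bar D\log\det G_0$ is block diagonal, with blocks $\delta^2\Ric(\omega_w)$ and $\Ric_Y$.

Multiplying out, the terms of order $\delta^2$ that contain $m$ are
$$\Delta_Y\tr(g_w^{-1}mg_Y^{-1}m^*)+\tr(g_Y^{-1}m^*g_w^{-1}mg_Y^{-1}\Ric_Y)=\Lambda_{\omega_w}\vartheta,$$
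where we have put $\delta^2\Delta_{\omega_w}\tr(g_w^{-1}mg_Y^{-1}m^*)$ into the remainder. This gives \eqref{expand}. Every term on its right hand side, including $R_\delta$, is a smooth function of $\delta$, $x$, $y$, the derivatives of $w$ of order at most four, and the $D,\bar D$-derivatives of $h$ of order at most four. These arguments depend linearly on $(w,h)$, and are bounded in $H^k$ by \eqref{control}. Composition with a smooth function is a smooth map on $H^k$, with derivatives bounded on bounded sets. The uniform bounds follow.
\end{proof}

Let $\cL_Y=\Delta_Y^2+\langle\Ric_Y,\ddb\,\cdot\,\rangle_Y$. This is the operator of Lemma \ref{linlem} for $\omega_Y$ and $\chi=0$, so it is strictly positive on functions of mean zero on $Y$. Put
$$A_\delta=\cL_Y+2\delta^2\Delta_N\Delta_Y+\delta^4\Delta_N^2 .$$

\begin{lemma}\label{inverse}
The operator $A_\delta$ is invertible on functions of mean zero on every slice, and $\|h\|_\delta\leq K\|A_\delta h\|_{H^k}$.
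\end{lemma}

\begin{proof}
Expand $h$ in eigenfunctions of $\Delta_N$. On the component where $-\delta^2\Delta_N=\lambda\geq0$, the operator $A_\delta$ acts on functions of mean zero on $Y$ as the self-adjoint elliptic operator $A=\cL_Y-2\lambda\Delta_Y+\lambda^2\geq\cL_Y$. So $A$ is invertible and $\|h\|_{L^2}\leq K\|Ah\|_{L^2}$. Moreover $A-(\lambda-\Delta_Y)^2$ is a fixed operator of order two. Hence for $j=0$ and $j=k$,
$$\|(1+\lambda-\Delta_Y)^2h\|_{H^j(Y)}\leq K\bigl(\|Ah\|_{H^j(Y)}+\|h\|_{H^{j+2}(Y)}\bigr)$$
with $K$ independent of $\lambda$. The last term is removed by interpolation between $H^{j+4}(Y)$ and $L^2(Y)$. Since $H^k=H^k(N;L^2(Y))\cap L^2(N;H^k(Y))$, summing over the components gives the estimate.
\end{proof}

We can now solve $\Phi_\delta(w,h)-c=0$ for $w$, $h$ and $c\in\R$. Let $c_0=S(\omega_N)-\Lambda_{\omega_N}\chi_\mu$. By \eqref{meanzero} there is a smooth function $h_0$, of mean zero on the slices and independent of $\delta$, with
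$$\cL_Yh_0=\Lambda_{\omega_N}(\vartheta+\chi_\mu).$$
By \eqref{expand}, $\Phi_\delta(0,h_0)-c_0=O(\delta)$ in $H^k$. Also by \eqref{expand}, and because $h_0$ is fixed and smooth, the derivative of $\Phi_\delta-c$ at $(0,h_0,c_0)$ differs by $O(\delta)$ in operator norm from
$$(w,h,c)\longmapsto-\bigl(\cL_{\chi_\mu}w+c\bigr)-\bigl(\langle\vartheta+\chi_\mu,\ddb w\rangle_N+A_\delta h\bigr).$$
The first bracket is a function on $N$, and the second has mean zero on every slice. So this operator is triangular. Its first diagonal entry is invertible by Lemma \ref{linlem}, since $N$ has no holomorphic vector fields. Its second is uniformly invertible by Lemma \ref{inverse}.

Thus for small $\delta$ the derivative has a uniformly bounded inverse, the second derivative is uniformly bounded, and the initial error is $O(\delta)$. The contraction mapping theorem gives a solution. The form \eqref{ansatz} then has constant scalar curvature, and it is smooth by elliptic regularity. \qed

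\subsection{A Converse}
Let $C$ be a curve of genus $g\geq2$. Let $\alpha$ and $\beta\neq0$ be holomorphic $1$-forms on $N$ and $C$, and put $\eta=\alpha+\beta$ and $a=\int_Ci\beta\wedge\bar\beta$.

\begin{prop}\label{converse}
Let $\Theta\in H^{1,1}(N,\R)$, and suppose that $\Theta+[i\eta\wedge\bar\eta]$ contains a CSC K\"ahler metric on $N\times C$. Then $\Theta$ is a K\"ahler class, and it contains a $\chi$-twisted CSC metric for
$$\chi=\frac{4\pi(g-1)}{a}\,i\alpha\wedge\bar\alpha .$$
\end{prop}

\begin{proof}
Integrating the square of a K\"ahler form over $C$ gives a K\"ahler form on $N$. Since $(i\eta\wedge\bar\eta)^2=0$, its class is $2a\Theta$. So we can choose a K\"ahler form $\omega\in\Theta$. Put $\Omega=\omega+i\eta\wedge\bar\eta\geq0$ and $n=\dim N$.

The definitions of $\cE$, $\cJ_\theta$ and $\Ent_\nu$ make sense with the semipositive reference form $\Omega$. Passing to a K\"ahler reference form changes them by constants, and changes the supremum of a potential by a bounded amount. So by Theorem \ref{coercive}(1),
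\begin{equation}\label{coerprod}
\cM(\phi)\geq\epsilon\bigl(\sup\phi-\cE(\phi)\bigr)-K
\end{equation}
for all smooth $\phi$ on $N\times C$ with $\Omega_\phi>0$. By continuity of \eqref{Ken} along segments, this holds also when $\Omega_\phi\geq0$.

Take $\phi$ on $N$ with $\omega_\phi>0$, and take $\nu=\omega^n\wedge\omega_C$ for a K\"ahler form $\omega_C$ on $C$. Then
$$\Omega_\phi^{n+1}=(n+1)\,\omega_\phi^n\wedge i\beta\wedge\bar\beta,\qquad
\Omega_\phi^n=\omega_\phi^n+n\,\omega_\phi^{n-1}\wedge i\eta\wedge\bar\eta .$$
By the first identity, the volume of $\Omega$ is $(n+1)a$ times that of $\omega$, the value $\cE(\phi)$ is the same on $N\times C$ and on $N$, and the two entropies differ by a constant. By the second, the integral of $-\Ric(\nu)\wedge\Omega_\phi^n$ over $C$ is
$$na\,\bigl(\chi-\Ric(\omega)\bigr)\wedge\omega_\phi^{n-1}+4\pi(g-1)\,\omega_\phi^n .$$
The last term only affects the normalizing constant $c_\theta$. Hence $\cJ_{-\Ric(\nu)}(\phi)$ on $N\times C$ equals $\cJ_{\chi-\Ric(\omega)}(\phi)$ on $N$. Therefore \eqref{coerprod} says that $\cM_\chi$ is coercive on $N$, and Theorem \ref{coercive}(2) applies.
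\end{proof}

\begin{proof}[Proof of Theorem \ref{iffthm}]
Suppose that $N$ has a CSC metric twisted by $i\alpha\wedge\bar\alpha$. Choose a holomorphic $1$-form $\beta$ on $C$ such that $|\nabla\beta|^2$ has mean one for the hyperbolic metric. Then $\mu=i(\alpha\wedge\bar\beta+\beta\wedge\bar\alpha)$ has $\chi_\mu=i\alpha\wedge\bar\alpha$, and Theorem \ref{gluing} gives a CSC metric on $N\times C$.

Conversely, an extremal metric on $N\times C$ is CSC. Since $h^{1,0}(N)=1$, the mixed part of its class is $i(\alpha\wedge\bar\beta+\beta\wedge\bar\alpha)$, with $\beta\neq0$ and possibly $\alpha=0$. Replacing $(\alpha,\beta)$ by $(\alpha/c,c\beta)$ with $c>0$, we may assume that $\int_Ci\beta\wedge\bar\beta$ is the area of the slices $\{x\}\times C$. The class then has the form $\Theta+[i\eta\wedge\bar\eta]$, and we apply Proposition \ref{converse}.
\end{proof}

\section{A Manifold with No Extremal Metric}

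We now need a manifold that is unstable in every K\"ahler class, but only in a way that a twist can repair. We take a bundle over a curve whose fibre has $b_2=1$ and a large Futaki invariant.

\subsection{The Construction}
Let $F$ be the variety of $8$-planes in $\C^{19}$ that are isotropic for a skew form of rank $18$. This \emph{odd symplectic Grassmannian} is a smooth, simply connected projective variety of dimension $60$ with $b_2=1$. Its automorphism group is the stabilizer of the skew form in $GL(19,\C)$, divided by $\pm1$ \cite{Mih07,Pas09}.

Fix a curve $\Sigma$ of genus two. The group $\pi_1(\Sigma)$ surjects onto a free group of rank two, and each compact symplectic group $Sp(l)$ has a dense subgroup with two generators. So there are irreducible flat unitary symplectic bundles $V_1,V_2$ on $\Sigma$ of ranks $2$ and $16$. Put $V=V_1\oplus V_2$, and let $L$ be a line bundle of degree $-1$. Then $H^0(\Hom(V,L))=0$. By Riemann-Roch we can choose $\varepsilon\in\Omega^{0,1}(\Hom(V_1,L))$ with non-zero cohomology class, and we extend it by zero on $V_2$.

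For $z\in\R$ let $E_z$ be the smooth bundle $L\oplus V$ with the holomorphic structure $\bar\partial+z\varepsilon$. It is an extension
$$0\longrightarrow L\longrightarrow E_z\longrightarrow V\longrightarrow0,$$
which splits only for $z=0$. It carries the holomorphic skew form pulled back from $V$.

\begin{Def}
Let $\pi:X_z\to\Sigma$ be the bundle of isotropic $8$-planes in $E_z$. We put $X=X_1$.
\end{Def}

The $X_z$ are projective manifolds of dimension $61$ with fibre $F$. They form a smooth family of complex structures on one smooth manifold. For $z\neq0$ the map $z\,\mathrm{id}_L\oplus\mathrm{id}_V:E_1\to E_z$ induces a biholomorphism $g_z:X\to X_z$ over $\Sigma$.

\begin{lemma}\label{vfields}
The manifold $X$ has no holomorphic vector fields. Those of $X_0$ are the multiples of the generator of the $\C^*$-action that scales $L$.
\end{lemma}

\begin{proof}
A holomorphic vector field on $X_z$ is vertical, since $\Sigma$ has none. So it is given by a holomorphic endomorphism of $E_z$ that preserves the skew form infinitesimally. This endomorphism preserves $L$, and the induced endomorphism of the flat unitary bundle $V$ is parallel. The latter is therefore scalar on $V_1$ and on $V_2$, and as it lies in $\mathfrak{sp}(V)$ it vanishes. We are left with a holomorphic map $E_z\to L$. If it is zero on $L$, it vanishes because $H^0(\Hom(V,L))=0$. Otherwise it splits the extension, so $z=0$ and it is a multiple of the projection to $L$.
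\end{proof}

Let $\omega_\Sigma$ be any K\"ahler form on $\Sigma$ of area $2\pi$. Give $L$ a Hermitian metric with curvature $-\omega_\Sigma$, and $L\oplus V$ the direct sum metric. Let $\cW\subset\pi^*E_z$ be the tautological bundle and $\varpi_z$ the curvature form of $\det\cW^*$ on $X_z$. This form depends smoothly on $z$. The classes $\sfh=[\varpi_z]$ and $\sff=[\omega_\Sigma]$ are a basis of $H^2(X,\R)$.

\begin{lemma}\label{cone}
Every K\"ahler class on $X$ is a positive multiple of $\sfh+t\sff$ for some $t>0$.
\end{lemma}

\begin{proof}
Restriction to a fibre shows that the coefficient of $\sfh$ is positive. The planes contained in the holomorphic subbundle $V_2\subset E_1$ form a submanifold $Z\subset X$ of dimension $37$, which is a flat bundle of Lagrangian Grassmannians. On $Z$ the form $\varpi_1$ is locally pulled back from the fibre, so $\sfh^{37}\cdot Z=0$. Thus $(\sfh+t\sff)^{37}\cdot Z=37t\,\sfh^{36}\sff\cdot Z$ has the sign of $t$.
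\end{proof}

From now on we fix $t>0$ and put $\Omega_z=\varpi_z+t\omega_\Sigma$. The bundle $E_0$ has seminegative curvature, and hence so does $\cW$ on $X_0$. Thus $\varpi_0\geq0$. As $\varpi_0$ is positive on the fibres, $\Omega_0$ is K\"ahler, and so is $\Omega_z$ for small $z$.

\subsection{The Calabi Ansatz on $X_0$}
For an isotropic plane $W$, let $s(W)\in[0,1]$ be the squared norm of the component in $L\otimes\Lambda^7V$ of a unit vector in $\Lambda^8W$. This is a smooth function. Define polynomials
\begin{equation}\label{pdef}
p(x)=c_p\,x^7(2-x)^7(1-x)^3,\qquad P(x)=(x+t)\,p(x),
\end{equation}
with $c_p$ chosen so that $\int_0^1p=1$. A \emph{profile} is a smooth function $\varphi$ on $[0,1]$ that is positive on $(0,1)$ and satisfies
$$\varphi(0)=\varphi(1)=0,\qquad\varphi'(0)=1,\qquad\varphi'(1)=-1.$$
The next lemma is Calabi's construction in the form developed in \cite{Hwa94,Gua95,ACGT08}, adapted to $X_0$.

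\begin{lemma}\label{calabi}
For each profile $\varphi$ there are a K\"ahler form $\omega\in\sfh+t\sff$ on $X_0$ and a smooth function $\sigma:X_0\to[0,1]$ with the following properties.
\begin{enumerate}
\item $\nabla^{1,0}\sigma$ generates the $\C^*$-action.
\item The map $(\sigma,\pi)$ sends the measure $\omega^{61}$ to a constant multiple of $P(x)\,dx\otimes\omega_\Sigma$.
\item $\Lambda_\omega\chi=\Lambda_{\omega_\Sigma}\chi/(\sigma+t)$ for every $(1,1)$-form $\chi$ on $\Sigma$.
\item With $Q=P\varphi$, on the dense open set $\{0<\sigma<1\}$ we have
$$S(\omega)=708+(8-12\sigma)\frac{p'(\sigma)}{p(\sigma)}+\frac{S(\omega_\Sigma)}{\sigma+t}-\frac{Q''(\sigma)}{P(\sigma)} .$$
\end{enumerate}
For $\varphi(x)=x(1-x)$ one can take $\omega=\Omega_0$ and $\sigma=s$.
\end{lemma}

\begin{proof}
A plane $W$ with $0<s(W)<1$ is the graph of a non-zero linear map $\ell:W_8\to L$, where $W_8\subset V$ is an isotropic $8$-plane. Put $W_7=\ker\ell$. This identifies $\{0<s<1\}$ with the complement of the zero section in the line bundle $\Hom(W_8/W_7,L)$ over the bundle of isotropic flags $W_7\subset W_8\subset V$. As $V$ is flat, the flag bundle is locally the product of $\Sigma$ with a flag manifold $B$ of $Sp(9)$, of dimension $59$. Let $\omega_7,\omega_8$ be the curvature forms of $\det W_7^*,\det W_8^*$; they are invariant forms on $B$. With $\tau=\log|\ell|^2$ we have
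$$s=\frac{e^\tau}{1+e^\tau},\qquad\ddb\tau=\omega_7-\omega_8+\omega_\Sigma,\qquad\varpi_0=\omega_8+\ddb\log(1+e^\tau).$$

Let $\sigma(\tau)$ be a solution of $\sigma'=\varphi(\sigma)$ with values in $(0,1)$, and let $f'=\sigma$. The function $1/\varphi-1/(x(1-x))$ is smooth on $[0,1]$. So $\tau-\log(\sigma/(1-\sigma))$ is a smooth function of $\sigma\in[0,1]$, and $s\mapsto\sigma$ is a diffeomorphism of $[0,1]$. The function $\psi=f(\tau)-\log(1+e^\tau)$ satisfies $d\psi/ds=(\sigma-s)/(s(1-s))$, so it is smooth in $s\in[0,1]$. Hence $\omega=\Omega_0+\ddb\psi$ is a smooth form on $X_0$. On the open set it is the positive form
\begin{equation}\label{omega}
\omega=\sigma\omega_7+(1-\sigma)\omega_8+(\sigma+t)\omega_\Sigma+\varphi(\sigma)\,i\partial\tau\wedge\bar\partial\tau .
\end{equation}

In the usual basis $e_1,\dots,e_9$ of weights, $\sigma\omega_7+(1-\sigma)\omega_8$ corresponds to $e_1+\dots+e_7+(1-\sigma)e_8$. Its volume form is proportional to the product of the pairings of this weight with the roots of $TB$. For $1\leq i\leq j\leq7$ these are as follows.
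$$\begin{array}{c|c|c|c|c}
\text{roots}&e_i-e_8&e_i+e_8&2e_8,\ e_8\pm e_9&e_i+e_j,\ e_i\pm e_9\\ \hline
\text{number}&7&7&3&42\\ \hline
\text{pairing, up to scale}&\sigma&2-\sigma&1-\sigma&1
\end{array}$$
The product is a multiple of $p(\sigma)$. The roots add up to $12(e_1+\dots+e_7)+4e_8$, so an invariant volume form $\nu_B$ on $B$ has Ricci form $8\omega_7+4\omega_8$. Therefore
\begin{gather*}
\omega^{61}=\text{const}\cdot Q(\sigma)\,\nu_B\wedge\omega_\Sigma\wedge i\partial\tau\wedge\bar\partial\tau,\\
\Ric(\omega)=8\omega_7+4\omega_8+\Ric(\omega_\Sigma)-\ddb\log Q(\sigma).
\end{gather*}
In particular $\omega^{61}/\Omega_0^{61}=Q(\sigma)/(P(s)s(1-s))$ is bounded away from zero. Since $\omega\geq0$ by continuity, $\omega$ is K\"ahler on all of $X_0$. Items (1), (2) and (3) follow from \eqref{omega} and $d\sigma=\varphi\,d\tau$.

For (4) we write
$$8\omega_7+4\omega_8=12\bigl(\sigma\omega_7+(1-\sigma)\omega_8\bigr)+(8-12\sigma)(\omega_7-\omega_8).$$
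The first term has trace $12\cdot59=708$, and $\Lambda_\omega(\omega_7-\omega_8)=p'/p$. Finally $\Delta\tau=P'/P$, which gives $\Delta y(\sigma)=(Qy')'/P$ for any function $y$. So $\Delta\log Q=Q''/P$.
\end{proof}

\subsection{The Sign of the Futaki Invariant}
Let $\bar x$ and $v$ be the mean and the variance of the probability measure $p(x)\,dx$ on $[0,1]$. Put
\begin{equation}\label{Gamma}
e=8-12\bar x,\qquad u=\bar x+t,\qquad b=\bar x+\frac vu,\qquad\Gamma(t)=\frac{eu^2}{v}-24u-e .
\end{equation}
Then $\int_0^1P=u$ and $\int_0^1(x-b)P=0$.

\begin{lemma}\label{numbers}
For every $\gamma\in\R$,
\begin{equation}\label{futaki}
\int_0^1(x-b)\bigl[(8-12x)(x+t)p'-\gamma p\bigr]\,dx=\frac vu\bigl(\gamma-\Gamma(t)\bigr).
\end{equation}
Moreover, $\Gamma(t)>2$ for all $t>0$.
\end{lemma}

\begin{proof}
Since $p(0)=p(1)=0$, integration by parts turns the first term into
$$-\int_0^1\bigl[(8-12x)(x+t)-12(x-b)(x+t)+(x-b)(8-12x)\bigr]p\,dx .$$
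The three summands in the bracket integrate to $eu-12v$, $0$ and $-ev/u-12v$. The second term contributes $\gamma v/u$. This proves \eqref{futaki}.

In the variable $y=1-x$ the density is proportional to $y^3(1-y^2)^7$, so $y^2$ has the beta distribution with parameters $(2,8)$. Thus $y^2$ has mean $1/5$, and $y$ has mean
$$\bar y=\frac{\mathrm B(5/2,8)}{\mathrm B(2,8)}=\prod_{j=2}^9\frac{2j}{2j+1}=\frac{98304}{230945},\qquad0.425<\bar y<0.426 .$$
It follows that $e=12\bar y-4$ lies between $1.1$ and $1.112$, that $v=1/5-\bar y^2<0.0194$, and that $u>1-\bar y>0.574$. Hence $eu/v>32$, and
$$\Gamma(t)=u\Bigl(\frac{eu}v-24\Bigr)-e>0.574\cdot8-1.112>2.\qedhere$$
\end{proof}

\begin{prop}\label{unstable}
The K-energy is unbounded below in every K\"ahler class on $X$.
\end{prop}

\begin{proof}
By Lemma \ref{cone} we may take the class to be $\sfh+t\sff$ with $t>0$. Choose $\omega_\Sigma$ of constant curvature, so that $S(\omega_\Sigma)=-2$. For $z=e^{-T/2}$ and $T$ large, the form
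$$g_z^*\Omega_z=\Omega_1+\ddb\phi_T,\qquad\phi_T=\log(1-s+e^{-T}s),$$
is K\"ahler on $X$, and $\partial\phi_T/\partial T=-s\circ g_z$. By \eqref{dK}, the derivative of the K-energy along this path is
$$\frac1V\int_{X_z}s\,\bigl(S(\Omega_z)-\bar S\bigr)\,\Omega_z^{61}.$$
As $T\to\infty$ this converges to the same integral over $X_0$, which we compute from Lemma \ref{calabi} with $\varphi=x(1-x)$. It equals $u^{-1}\int_0^1(x-b)SP\,dx$. The constant $708$ contributes nothing, and neither does $Q''$, because $Q$ and $Q'$ vanish at both ends. By Lemma \ref{numbers} the limit is therefore
$$\frac v{u^2}\bigl(2-\Gamma(t)\bigr)<0 .$$
So the K-energy tends to $-\infty$ along the path.
\end{proof}

\section{Twisted Metrics and the Failure of Splitting}

By \eqref{futaki}, the obstruction just found would vanish if $\Sigma$ had scalar curvature $-\Gamma(t)$ in place of $-2$. A semipositive twist on $\Sigma$ has exactly this effect.

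\subsection{Twisted CSC Metrics on $X_0$ and $X$}

\begin{lemma}\label{centralfibre}
Let $t>0$, and let $\chi\geq0$ be a $(1,1)$-form on $\Sigma$ with $\int_\Sigma\chi=2\pi(\Gamma(t)-2)$. Then, for a suitable $\omega_\Sigma$ and a suitable profile, the metric of Lemma \ref{calabi} is a $\chi$-twisted CSC metric on $X_0$.
\end{lemma}

\begin{proof}
Write $\Gamma=\Gamma(t)$. By the Aubin-Yau theorem there is a K\"ahler form $\omega_\Sigma$ of area $2\pi$ with $\Ric(\omega_\Sigma)-\chi=-\Gamma\omega_\Sigma$. By Lemma \ref{calabi} it is then enough to find a profile $\varphi$ and a constant $c$ such that $Q=P\varphi$ satisfies
\begin{equation}\label{ode}
Q''=(8-12x)(x+t)p'-\Gamma p+cP .
\end{equation}
Choose $c$ so that the right hand side has integral zero. By \eqref{futaki} its product with $x-b$ also has integral zero. So the solution $Q$ with $Q(0)=Q'(0)=0$ satisfies $Q(1)=Q'(1)=0$ as well. Put $\varphi=Q/P$, a rational function.

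Near $0$ we have $p\sim a_0x^7$ with $a_0>0$. Then \eqref{ode} gives $Q''\sim56ta_0x^6$, so $Q\sim ta_0x^8$ and $\varphi\sim x$. Near $1$ we have $p\sim a_1(1-x)^3$ with $a_1>0$. Then $Q''\sim12(1+t)a_1(1-x)^2$, so $Q\sim(1+t)a_1(1-x)^4$ and $\varphi\sim1-x$.

It remains to show that $Q>0$ on $(0,1)$. We count roots, following Hwang \cite{Hwa94} and Guan \cite{Gua95}. We have $Q''=c_p\,x^6(2-x)^6(1-x)^2q(x)$, where
\begin{align*}
q(x)={}&(8-12x)(x+t)\bigl[7(1-x)(2-x)-7x(1-x)-3x(2-x)\bigr]\\
&+x(1-x)(2-x)\bigl(c(x+t)-\Gamma\bigr)
\end{align*}
has degree at most four. Now $q(1)=12(1+t)>0$ and $q(2)=-224(2+t)<0$. So $q$ has a root in $(1,2)$, and at most three roots in $(0,1)$. The function $Q$ vanishes at $0$ and $1$ and is positive just inside both ends. If it were non-positive somewhere in between, it would have at least three critical points in $(0,1)$. Together with $Q'(0)=Q'(1)=0$, this would give four roots of $Q''$ in $(0,1)$, a contradiction.
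\end{proof}

We now move from $X_0$ to $X$. The $\C^*$-action on $X_0$ produces a one dimensional obstruction. We remove it by varying the size of the twist, much as LeBrun and Simanca \cite{LeSi94} do by varying the K\"ahler class.

\begin{prop}\label{twistedX}
Let $t>0$, and let $\chi\geq0$ be any non-zero $(1,1)$-form on $\Sigma$. Then for some $\lambda>0$ the class $\sfh+t\sff$ on $X$ contains a $\lambda\chi$-twisted CSC metric.
\end{prop}

\begin{proof}
Since $\Gamma(t)>2$, we can multiply $\chi$ by a positive constant so that Lemma \ref{centralfibre} applies. Let $\omega=\Omega_0+\ddb\psi$ be the resulting metric on $X_0$, and put $c_0=S(\omega)-\Lambda_\omega\chi$. For small $z\in\R$ and small $w\in C^{4,1/2}$, let $\omega_{z,w}=\Omega_z+\ddb(\psi+w)$, computed in the complex structure of $X_z$. The map
$$\Psi(z,w,\lambda,c)=S(\omega_{z,w})-\lambda\,\Lambda_{\omega_{z,w}}\chi-c\ \in C^{0,1/2}$$
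is smooth and vanishes at $(0,0,1,c_0)$. Its derivative there in the last three variables is
$$(\dot w,\dot\lambda,\dot c)\longmapsto-\cL_\chi\dot w-\dot\lambda\,\Lambda_\omega\chi-\dot c .$$
By Lemmas \ref{linlem}, \ref{vfields} and \ref{calabi}(1), the image of $\cL_\chi$ is the orthogonal complement of the two mutually orthogonal functions $1$ and $\sigma-b$. By Lemma \ref{calabi}(2) and (3), the inner product of $\Lambda_\omega\chi$ with $\sigma-b$ is a positive multiple of
$$\int_\Sigma\chi\cdot\int_0^1(x-b)\,p\,dx=-\frac vu\int_\Sigma\chi\neq0 .$$
So the derivative is surjective, and its kernel is finite dimensional. By the implicit function theorem, $\Psi=0$ has a solution with $\lambda$ close to $1$ for every small $z$. The solution is smooth by elliptic regularity. Take $z\neq0$ and pull it back by $g_z$, which preserves $\chi$, $\sfh$ and $\sff$.
\end{proof}

\subsection{Proofs of the Main Theorems}

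\begin{proof}[Proof of Theorem \ref{mainthm}]
By Lemma \ref{vfields}, $X$ has no holomorphic vector fields, so an extremal metric on $X$ would be CSC. Thus item (1) follows from Proposition \ref{unstable} and Theorem \ref{coercive}(1).

If $b_1(Y)=0$, every K\"ahler class on $X\times Y$ is split. By Lemma \ref{splitlem} and Proposition \ref{unstable}, none of them contains an extremal metric.

If $b_1(Y)>0$, choose any non-zero mixed form $\mu$ on $\Sigma\times Y$ and pull it back to $X\times Y$. Then $\chi_\mu$ is the pull-back of a non-zero semipositive form on $\Sigma$. Given $t>0$, Proposition \ref{twistedX} provides a CSC metric in $\sfh+t\sff$ twisted by $\lambda\chi_\mu=\chi_{\sqrt\lambda\,\mu}$. By Theorem \ref{gluing} the class
\begin{equation}\label{cscclass}
\sfh+t\sff+\frac1r\bigl([\omega_Y]+\sqrt\lambda\,[\mu]\bigr)
\end{equation}
contains a CSC metric for all large $r$. It restricts to $\sfh+t\sff$ on $X$, and by Lemma \ref{cone} every K\"ahler class on $X$ is of this form up to scale.
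\end{proof}

\begin{proof}[Proof of Theorem \ref{sasthm}]
We first show that $X\times\Sigma$ has a CSC metric in an integral class. In the preceding proof take $Y=\Sigma$, and let $[\mu]$ be the mixed K\"unneth component of the diagonal of $\Sigma\times\Sigma$. This is a non-zero rational class. Then \eqref{cscclass} lies in the real span of the rational $(1,1)$-classes. The CSC classes form an open set, so one of them is rational, and a multiple of it is integral.

Now choose curves $\Sigma,\Sigma'$ of genus two whose Jacobians have no isogeny factor in common, as is the case for a very general pair. Let $X\to\Sigma$ and $X'\to\Sigma'$ be the manifolds constructed above, and put
$$N_1=X\times\Sigma',\qquad N_2=X'\times\Sigma .$$
Since $N_1\times N_2=(X\times\Sigma)\times(X'\times\Sigma')$, this product has a CSC metric in an integral class. The corresponding circle bundle is a regular Sasaki manifold of constant scalar curvature.

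On the other hand $H^1(X,\mathbb Q)=H^1(\Sigma,\mathbb Q)$. So the mixed part of a rational $(1,1)$-class on $N_1$ defines, up to a multiple, a homomorphism between the two Jacobians, and must vanish. Hence every integral K\"ahler class on $X\times\Sigma'$ is split. By Lemma \ref{splitlem} and Proposition \ref{unstable} it contains no extremal metric. The same holds for $N_2$, which proves (1). Finally, the K\"ahler class of a join is a sum of multiples of integral classes on $N_1$ and $N_2$. It is therefore split for the decomposition $X\times(\Sigma'\times N_2)$, and (2) follows in the same way.
\end{proof}

\begin{rem}
In Theorem \ref{mainthm} one factor has no extremal metric in any K\"ahler class, and in Theorem \ref{sasthm} neither factor has one in any integral class. We do not know whether a product can be extremal when neither factor has an extremal metric in any K\"ahler class. Nor do we know the least dimension in which Question \ref{mainq} has a negative answer.
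\end{rem}

\end{document}
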